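\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\gev}{\ \mathrm{GeV}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{center}
{\Large Two-sided bounds on the vacuum lifetime in the $\mu\nu$SSM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive upper and lower bounds on the bounce action $S_E$ for the decay of
the electroweak vacuum of the $\mu$-from-$\nu$ Supersymmetric Standard Model
($\mu\nu$SSM). They refer to the minimum over all tunneling paths in the
tree-level potential of the eight CP-even neutral scalars, and they do not
require locating any unphysical minimum. In the alignment limit we obtain
closed expressions for any number of right-handed sneutrinos, which become
sharp for a light sneutrino. For the scenario of Biek\"otter, Heinemeyer and
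Weiglein we strengthen the bounds so that they differ by less than $25\%$ near
the stability boundary. At the three benchmark points of that work, the
straight paths used so far overestimate $S_E$ by more than a factor of two. A
point left undecided with $S_E=401.5$ has $158\le S_E\le185$ and is excluded.
For $v_R=800\gev$ the boundary moves from $A^\kappa\approx-880\gev$ to between
$-857\gev$ and $-844\gev$. Part of the region regarded as viable is therefore
short-lived, while for $-844\gev\le A^\kappa\le-800\gev$ no CP-even path gives
a rapid decay.
\end{abstract}

\section{Introduction}

Extensions of the Standard Model with additional scalars often have minima
below the electroweak (EW) one. Such a theory is acceptable only if the EW
vacuum survives for longer than the age of the universe. The decay rate per
volume is proportional to $e^{-S_E}$, where $S_E$ is the smallest action of a
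bounce solution~\cite{Coleman}. Since this dependence is exponential, the
choice of the tunneling path can decide whether a parameter point is excluded.

In the $\mu\nu$SSM~\cite{LFM} the vacuum expectation values (vevs) of three
right-handed sneutrinos generate both the $\mu$-term and an EW-scale seesaw.
The vacuum was first constrained by requiring it to be the global
minimum~\cite{Escudero}. Biek\"otter, Heinemeyer and Weiglein~\cite{BHW} showed
that this is too restrictive. They located the deeper minima in the
eight-dimensional CP-even field space and, following Ref.~\cite{HWW}, computed
the action along the straight line to each of them. They also reported that
path deformation with \texttt{cosmoTransitions}~\cite{CT} did not converge for
this potential. To our knowledge, theirs remains the most complete
determination of the vacuum lifetime in this model. Related studies of the
Next-to-Minimal Supersymmetric Standard Model (NMSSM), which has one singlet,
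can be found in Refs.~\cite{Beuria,Krauss,Baum}.

The action along a prescribed path is an upper bound on $S_E$. It can exclude a
parameter point, but it cannot show that a point is long-lived. For that one
needs a lower bound. Variational bounds on bounce actions were discussed in
Refs.~\cite{Wipf,Dasgupta}, and general lower bounds for several fields in
Refs.~\cite{Aravind,Sato}. In particular, Ref.~\cite{Aravind} bounds a quartic
potential by a function of the distance in field space. We use a variant of
this idea with one comparison potential per field, so that the three sneutrinos
keep their individual masses and couplings.

In this paper we bound $S_E$ from both sides, for the same potential and field
space as in Ref.~\cite{BHW}. The general bounds are given in
Eqs.~(\ref{upper}) and (\ref{general}). Our main results, Eqs.~(\ref{short})
and (\ref{long}), determine the stability boundary in the scenario of
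Ref.~\cite{BHW} and show that it had been misplaced. The inequalities between
actions are derived analytically. Their decimal values follow from evaluating
the displayed formulas together with the known one-field action~\cite{Adams}.

In Sect.~\ref{sec:pot} we expand the potential around the EW minimum, and in
Sect.~\ref{sec:align} we derive a positivity property of the alignment limit.
The general bounds are obtained in Sect.~\ref{sec:vac} and refined for the
example scenario in Sect.~\ref{sec:ex}. We conclude in Sect.~\ref{sec:con}. Two
appendices contain the estimates behind the refined lower bound.

\section{The neutral scalar sector of the $\mu\nu$SSM}
\label{sec:pot}

We follow the conventions of Ref.~\cite{BHW}, with diagonal soft masses and
diagonal singlet self-couplings $\kappa_i$. We take
$\lambda_i,\kappa_i,v_{iR}>0$ and $\tan\beta>1$. The neutrino Yukawa couplings
and the left-handed sneutrino vevs, which give relative effects of order
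$10^{-6}$, are set to zero at fixed left-handed sneutrino masses
$m_{\tilde\nu_{iL}}$. For the canonically normalized real fields
$\phi_d,\phi_u,\phi_{iR},\phi_{iL}$ we define
\begin{equation}
P=\phi_d\phi_u\,,\quad R=\phi_d^2+\phi_u^2\,,\quad D=\phi_d^2-\phi_u^2\,,\quad
\ell^2=\sum_i\phi_{iL}^2\,,\quad k=\frac{g_1^2+g_2^2}{32}\,.
\end{equation}
The tree-level potential is then
\begin{align}
V={}&\sum_i\Big[\tfrac14(\kappa_i\phi_{iR}^2-\lambda_iP)^2
+\frac{\kappa_iA^\kappa_i}{3\sqrt2}\phi_{iR}^3
-\frac{\lambda_iA^\lambda_i}{\sqrt2}\phi_{iR}P
+\tfrac12(m^2_{\tilde\nu})_{ii}\phi_{iR}^2
+\tfrac12(m^2_{\tilde L})_{ii}\phi_{iL}^2\Big]\nonumber\\
&+\tfrac14\Big(\sum_i\lambda_i\phi_{iR}\Big)^2R
+\tfrac12m_{H_d}^2\phi_d^2+\tfrac12m_{H_u}^2\phi_u^2+k(D+\ell^2)^2\,.
\end{align}

Let $P_0$ and $D_0$ be the values of $P$ and $D$ in the EW minimum. We measure
displacements from that minimum by
\begin{equation}
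x_i=\phi_{iR}-v_{iR}\,,\quad p=P-P_0\,,\quad d=D-D_0\,,\quad
y=\sum_i\lambda_ix_i\,,\quad Z=\tfrac12\sum_i\lambda_i\kappa_ix_i^2\,.
\end{equation}
The doublet fields in the Higgs basis are $h=c_\beta\phi_d+s_\beta\phi_u$ and
$H=c_\beta\phi_u-s_\beta\phi_d$. We also write $\lambda^2=\sum_i\lambda_i^2$
and $M=\sum_i\lambda_iv_{iR}=\sqrt2\mu$.

Eliminating the soft masses with the minimization conditions and setting $V=0$
in the EW minimum gives the exact expression
\begin{align}
V&=\sum_iU_i(x_i)+Q+\tfrac14\lambda^2p^2-pZ+V_L\,,\label{V}\\
U_i(x)&=\tfrac12m_i^2x^2+a_ix^3+\tfrac14\kappa_i^2x^4\,,\\
Q&=\tfrac12M_H^2H^2+\tfrac12My(R-v^2)+\tfrac14y^2R-p\sum_i\lambda_iN_ix_i\,,\\
V_L&=k(d+\ell^2)^2+\tfrac12\sum_im^2_{\tilde\nu_{iL}}\phi_{iL}^2\,,
\end{align}
with the coefficients
\begin{align}
m_i^2&=\kappa_iv_{iR}\Big(2\kappa_iv_{iR}+\frac{A_i^\kappa}{\sqrt2}\Big)
+\frac{\lambda_i}{v_{iR}}\Big(\frac{P_0A_i^\lambda}{\sqrt2}-\frac{Mv^2}{2}\Big)\,,
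&a_i&=\kappa_i\Big(\kappa_iv_{iR}+\frac{A_i^\kappa}{3\sqrt2}\Big)\,,\nonumber\\
M_H^2&=\sum_i\frac{\lambda_iv_{iR}}{s_\beta c_\beta}
\Big(\frac{A_i^\lambda}{\sqrt2}+\frac{\kappa_iv_{iR}}2\Big)-\frac{\lambda^2v^2}2\,,
&N_i&=\frac{A_i^\lambda}{\sqrt2}+\kappa_iv_{iR}\,.
\end{align}
As in Ref.~\cite{BHW}, only parameter points with a positive definite Hessian
in the EW minimum are considered.

\section{Alignment without decoupling in the $\mu\nu$SSM}
\label{sec:align}

The conditions for a vanishing mixing of $h$ with the
singlets~\cite{Fidalgo,BHW}, which generalize the one of the
NMSSM~\cite{Carena}, read
\begin{equation}
N_i=N\equiv M/s_{2\beta}\,.\label{align}
\end{equation}
The remaining alignment condition, which fixes $\lambda^2$, is not needed
below. We introduce
\begin{equation}
\Delta=\tan\beta-\cot\beta\,,\quad B_0=M_H^2s_\beta c_\beta\,,\quad
\cD=\tfrac12M_H^2-\tfrac14M^2\Delta^2\,,\quad
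J=-D-\Delta P=\frac{2hH}{s_{2\beta}}\,,
\end{equation}
so that $-d=\Delta p+J$. If Eq.~(\ref{align}) holds, the terms of $Q$ that do
not depend on the doublets cancel. At fixed $y$, $Q$ is then a quadratic form
in the doublet fields,
\begin{equation}
Q=\tfrac14y^2R+MyH\big(H+\tfrac12\Delta h\big)+\tfrac12M_H^2H^2\,.\label{Q}
\end{equation}

For constants $c$ and $\gamma$, let $c'=c+\gamma\Delta$. The quadratic form
$Q+\gamma y^2J-cy^2P$ has trace $\tfrac12(y+M)^2+\tfrac12(M_H^2-M^2)$, and its
determinant is
\begin{equation}
\frac{y^2}4\Big[\big(\tfrac14-4\gamma^2-c'^2\big)y^2+(M-2Nc')\,y+\cD-2B_0c\Big]\,.
\end{equation}
Both are non-negative for all $y$ provided that
\begin{equation}
M_H\ge M\,,\quad 16\gamma^2+4c'^2<1\,,\quad
(M-2Nc')^2\le(1-16\gamma^2-4c'^2)(\cD-2B_0c)\,.\label{cond}
\end{equation}
Under these conditions one has, for all field values,
\begin{equation}
Q+\gamma y^2J\ge c\,y^2P\,.\label{pos}
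\end{equation}
This inequality limits how much the doublets can lower the barrier by adjusting
to a displacement of the sneutrinos.

\section{Vacuum stability}
\label{sec:vac}

We adopt the classification of Refs.~\cite{HWW,BHW}. The vacuum is short-lived
for $S_E<390$ and long-lived for $S_E>440$. The interval in between reflects
the uncertainty of the prefactor of the decay rate.

\subsection{Comparison with one-field potentials}

For a configuration whose displacement from the EW minimum and whose gradient
are square integrable, let $T=\tfrac12\int d^4x\,(\partial\phi)^2$ and
$I=\int d^4x\,V$. The least bounce action is
\begin{equation}
S_E=S[V]\equiv\inf_{I<0}\frac{T^2}{-4I}\,.\label{var}
\end{equation}
Indeed, by scaling, every bounce obeys $I=-T/2$ and has action $T^2/(-4I)$.
Conversely, the infimum is attained, and a rescaled minimizer solves the field
equations. This was shown for one field in Ref.~\cite{CGM} and for several
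fields in Ref.~\cite{BL}. The latter result covers quartic polynomials such as
$V$ that have a non-degenerate minimum at zero energy, are negative somewhere,
and have a non-negative quartic part. If $V\ge0$ everywhere, $S_E=\infty$.

Restricting the configurations in Eq.~(\ref{var}) gives an upper bound. For a
lower bound, let $q_a(\phi)$ be Lipschitz functions that vanish in the EW
minimum and satisfy $\sum_a(\partial q_a)^2\le(\partial\phi)^2$ for every
configuration. Then
\begin{equation}
V\ge\sum_aW_a(q_a)\ \text{ for all }\phi
\quad\Longrightarrow\quad S_E\ge\min_aS[W_a]\,.\label{comp}
\end{equation}
To see this, let $T_a$ and $I_a$ be the kinetic and potential integrals of
$q_a$. By definition $-4I_a\le T_a^2/S[W_a]$. Summing over $a$ and using
$\sum_aT_a^2\le T^2$ gives $-4I\le T^2/\min_aS[W_a]$.

Two one-field actions are needed. For $W=-\epsilon q^4$ the sharp Sobolev
inequality $\int(\partial q)^2\ge(8\pi/\sqrt6)(\int q^4)^{1/2}$~\cite{Talenti}
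gives
\begin{equation}
S[-\epsilon q^4]=\frac{2\pi^2}{3\epsilon}\,.\label{sob}
\end{equation}
For $W=wq^2-Aq^3+bq^4$ with positive coefficients, the action is
\begin{equation}
\cS(w,A,b)=\frac{\pi^2}{3b}\,\frac{\mathcal R(\delta)}{(2-\delta)^3}\,,\qquad
\delta=\frac{8bw}{A^2}<2\,,\label{adams}
\end{equation}
which increases with $\delta$ at fixed $b$. According to Ref.~\cite{Adams},
$\mathcal R=13.832\,\delta-10.819\,\delta^2+2.0765\,\delta^3$ with an absolute
error below $0.004$. This amounts to about $0.1\%$ in Sect.~\ref{sec:ex}, and
our bounds are rounded outwards to cover it. For $b=0$ one has $\cS=Cw/A^2$,
with $C\approx45.5$.

\subsection{Upper bound on the bounce action}

The line used in Eq.~(\ref{var}) need not end in a minimum. We choose one along
which $P$ is stationary at the EW minimum,
\begin{equation}
x_i=-n_if\,,\qquad \phi_d=v_d(1-\zeta f/v)\,,\qquad
\phi_u=v_u(1+\zeta f/v)\,,\qquad\phi_{iL}=0\,,
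\end{equation}
where $n_i$ and $\zeta$ are free. On this line
\begin{equation}
H=s_{2\beta}\zeta f\,,\quad p=-\tfrac12s_{2\beta}\zeta^2f^2\,,\quad
R-v^2=\zeta^2f^2-2c_{2\beta}v\zeta f\,,\quad d=c_{2\beta}\zeta^2f^2-2v\zeta f\,.
\end{equation}
With $L=\sum_i\lambda_in_i$, Eq.~(\ref{V}) becomes $V=w_+f^2-A_+f^3+b_+f^4$,
where
\begin{align}
w_+&=\tfrac12\sum_im_i^2n_i^2+\tfrac14L^2v^2+MLc_{2\beta}v\zeta
+\tfrac12\big(M_H^2s_{2\beta}^2+M_Z^2\big)\zeta^2\,,\nonumber\\
A_+&=\sum_ia_in_i^3+\tfrac12L^2c_{2\beta}v\zeta
+\tfrac12\zeta^2\Big(ML+s_{2\beta}\sum_i\lambda_iN_in_i\Big)
+4kc_{2\beta}v\zeta^3\,,\label{coef}\\
b_+&=\tfrac14\sum_i\big(\kappa_in_i^2+\tfrac12\lambda_is_{2\beta}\zeta^2\big)^2
+\tfrac14L^2\zeta^2+kc_{2\beta}^2\zeta^4\,.\nonumber
\end{align}
Accounting for the normalization of the kinetic term of $f$, we obtain
\begin{equation}
S_E\le\Big(\sum_in_i^2+\zeta^2\Big)^2\,\cS(w_+,A_+,b_+)\,.\label{upper}
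\end{equation}
This bound does not assume alignment, and it remains valid if further fields
are included.

\subsection{Lower bound in the alignment limit}
\label{sec:low}

We now assume Eq.~(\ref{align}) and $m_i^2>0$. We also assume that
Eq.~(\ref{cond}) holds with $\gamma=0$ and $c=z$, for some $z$ with
\begin{equation}
0\le z\le\Big(2\sum_i\lambda_i/\kappa_i\Big)^{-1}\,.\label{z}
\end{equation}
Then $Q\ge zy^2P$, and the Cauchy--Schwarz inequality gives $Z\ge zy^2$. It
follows that
\begin{equation}
Q\ge0\ \text{ for }P\ge0\,,\qquad
Q-pZ\ge|P|(Z-zy^2)+P_0Z\ge P_0Z\ \text{ for }P<0\,.\label{signs}
\end{equation}

For $P\ge0$ we combine the quartic terms of the $U_i$ with
$\tfrac14\lambda^2p^2-pZ$ into the squares
$\tfrac14(\kappa_ix_i^2-\lambda_ip)^2$. For $P<0$, Eq.~(\ref{signs}) gives
$V\ge\sum_iU_i$ directly. In both cases
$V\ge\sum_i(\tfrac12m_i^2x_i^2+a_ix_i^3)$. We apply Eq.~(\ref{comp}) to this
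inequality, and Eq.~(\ref{upper}) with $\zeta=0$ to each sneutrino axis. The
result is
\begin{equation}
\min_i\frac{Cm_i^2}{2a_i^2}\ \le\ S_E\ \le\
\min_i\cS\big(\tfrac12m_i^2+\tfrac14\lambda_i^2v^2,\ a_i,\ \tfrac14\kappa_i^2\big)\,.
\label{general}
\end{equation}
It holds for any number of right-handed sneutrinos. Thus the number of
unphysical minima does not enter, and a simultaneous transition of several
sneutrinos cannot undercut the smallest one-field bound.

In terms of the Majorana mass parameter $M_{\nu_i}=\sqrt2\kappa_iv_{iR}$ one
has $6v_{iR}a_i=M_{\nu_i}^2+2m_i^2+2\lambda_i\kappa_iP_0$. Suppose that the
sneutrino that minimizes the left-hand side of Eq.~(\ref{general}) is light,
$\lambda_iv\ll m_i\ll M_{\nu_i}$, and that $v\lesssim v_{iR}$. The ratio of the
two bounds then tends to one, and
\begin{equation}
S_E\simeq9C\,\frac{m_i^2}{\kappa_i^2M_{\nu_i}^2}
\approx410\,\Big(\frac{m_i}{\kappa_iM_{\nu_i}}\Big)^2\,.
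\end{equation}
In this regime the stability boundary lies at $m_i\approx\kappa_iM_{\nu_i}$.
This makes quantitative the relation between light sneutrinos and instability
observed in Ref.~\cite{BHW}.

\section{Analysis of the example scenario}
\label{sec:ex}

The scenario of Ref.~\cite{BHW} has $\tan\beta=2$,
$\lambda_i=(0.54,0.36,0.005)$ and $\kappa_i=(0.41,0.42,0.43)$. The universal
parameters $v_R$ and $A^\kappa$ are varied in the ranges $[770,840]\gev$ and
$[-915,-800]\gev$. We fix $A_i^\lambda=\sqrt2\,(577,569,561)\gev$, which
satisfies Eq.~(\ref{align}) exactly at $v_R=800\gev$ and agrees with the values
quoted in Ref.~\cite{BHW} to within $1\gev$. We use $v=246.22\gev$,
$M_Z=91.19\gev$ and $m_{\tilde\nu_{iL}}\ge560\gev$. From here on, quantities
without explicit units are given in powers of GeV.

One has $\Delta=1.5$, $k=0.017146$ and $P_0=24249.7$. At $v_R=800$,
\begin{equation}
M=724\,,\quad N=905\,,\quad M_H^2=1325482\,,\quad B_0=530193\,,\quad \cD=367892\,,
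\end{equation}
and, with $X=A^\kappa+880$,
\begin{align}
m_1^2&=5699.8+231.93X\,,&a_1&=49.439+0.09664X\,,\nonumber\\
m_2^2&=13048.1+237.59X\,,&a_2&=54.004+0.09899X\,,\label{num}\\
m_3^2&=22564.5+243.24X\,,&a_3&=58.730+0.10135X\,.\nonumber
\end{align}
As a check, for $X=0$ the quadratic coefficient of Eq.~(\ref{V}) in the
direction of the minimum AII of Ref.~\cite{BHW} is $(83.8\gev)^2$, as listed
there.

\subsection{Short-lived region}

We choose $n=(1,-0.08,0)$ and $\zeta=0.075$ throughout. Then $b_+=0.042645$,
and Eq.~(\ref{upper}) reads
\begin{equation}
S_E\le79.012\,\frac{\mathcal R(\delta_+)}{(2-\delta_+)^3}\,,\qquad
\delta_+=0.34116\,\frac{w_+}{A_+^2}\,.
\end{equation}
At $v_R=800$ one finds $w_+=5160.8+116.73X$ and $A_+=50.041+0.09659X$. The
resulting bounds are shown in Tab.~\ref{tab}.

To cover the whole plane, consider the line $A^\kappa+v_R=-57$. At its end
points Eq.~(\ref{coef}) gives
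\begin{equation}
(w_+,A_+,\delta_+)=\begin{cases}(7225,\ 50.07,\ 0.983)&\text{for }v_R=770\,,\\
(8761,\ 55.19,\ 0.981)&\text{for }v_R=840\,.\end{cases}
\end{equation}
Along the line, $A_+$ is linear in $v_R$ with a slope between $0$ and $0.074$.
The coefficient $w_+$ is a positive multiple of $1/v_R$ plus a quadratic
polynomial whose leading coefficient exceeds $0.023$. Hence
$0.34116\,w_+-0.985A_+^2$ is convex. It is negative at both ends, so
$\delta_+\le0.985$ on the whole segment.

Lowering $A^\kappa$ at fixed $v_R$ decreases $\delta_+$ further. This is
because $\partial w_+/\partial A^\kappa>112$,
$\partial A_+/\partial A^\kappa<0.097$, $w_+<9000$ and $A_+>40$ in this part of
the scan range. Therefore, within the scan range,
\begin{equation}
\boxed{\,S_E\le387\quad\text{for}\quad A^\kappa+v_R\le-57\gev\,,}\label{short}
\end{equation}
and all these points are short-lived.

\subsection{Long-lived region}

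The lower bound in Eq.~(\ref{general}) discards the quartic terms, which matter
for $\kappa_i\approx0.4$. We now retain most of them, for $v_R=800$ and
$-880\le A^\kappa\le-800$. The conditions in Eq.~(\ref{cond}) hold for two
choices of constants:
\begin{align}
(c,\gamma)&=(0.225,\ 0):&&316.75^2<0.7975\times129305\,,\nonumber\\
(c,\gamma)&=(0.343,\ 0.024):&&38.01^2<0.4162\times4179\,.\label{choices}
\end{align}
The first choice satisfies Eq.~(\ref{z}), whose right-hand side is $0.2287$,
and so establishes Eq.~(\ref{signs}). From now on $c$ and $\gamma$ denote the
second choice, for which $c'=0.379$.

According to Eq.~(\ref{sob}), a term $-\epsilon q^4$ with $\epsilon=0.0145$ has
action $453.8$. Such terms can therefore be allowed in the comparison potential
without affecting the classification. We use them for $r=\sqrt R-v$, for
$\ell$, and for the positive displacements $x_i^+=\max(x_i,0)$. For the
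negative displacements $f_i=\max(-x_i,0)$ we use
\begin{equation}
W_i(f)=w_if^2-a_if^3+b_if^4\,,\qquad w_i=\tfrac12m_i^2+\rho_i\,,\qquad
b_i=(0.0382,\ 0.0347,\ 0.045)\,.
\end{equation}
Here $\rho_3=0$, and for $\{i,j\}=\{1,2\}$
\begin{equation}
\rho_i=\frac{K\lambda_i^2}{1+2K\lambda_j^2/m_j^2}\,,\qquad K=0.342P_0\,.\label{rho}
\end{equation}

In Apps.~\ref{app:A} and \ref{app:B} we prove that, for all values of the eight
fields,
\begin{equation}
V\ge\sum_{i=1,2}W_i\big(\min(f_i,F_i)\big)+W_3(f_3)
-\epsilon\big[r^4+\ell^4+(x_1^+)^4+(x_2^+)^4\big]\,,\label{master}
\end{equation}
with $F_1=1000$ and $F_2=1200$. The arguments on the right-hand side satisfy
the gradient condition of Eq.~(\ref{comp}), since $f_i$ and $x_i^+$ are never
non-zero at the same point. Consequently,
\begin{equation}
S_E\ge\min\big\{\cS(w_1,a_1,b_1),\ \cS(w_2,a_2,b_2),\ \cS(w_3,a_3,b_3),\ 453\big\}\,.
\label{lower}
\end{equation}

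Each $\delta_i=8b_iw_i/a_i^2$ increases with $A^\kappa$, because
$\partial_X\ln w_i>0.005$ and $2\,\partial_X\ln a_i<0.004$. The third entry of
Eq.~(\ref{lower}) exceeds $600$ already at $A^\kappa=-880$. At $A^\kappa=-844$
one has $(w_1,a_1)=(9224,\,52.918)$ and $(w_2,a_2)=(11600,\,57.568)$, so that
the first two entries are $446.3$ and $447.3$. We conclude that
\begin{equation}
\boxed{\,S_E\ge445\quad\text{for}\quad v_R=800\gev\,,\quad
-844\gev\le A^\kappa\le-800\gev\,.}\label{long}
\end{equation}

\begin{table}
\centering
\begin{tabular}{lcc|ccc|cc|c}
&$A^\kappa$&$v_R$&$\delta_1$&$\delta_2$&$S_E\ge$&$\delta_+$&$S_E\le$&Ref.~\cite{BHW}\\
\hline
B&$-900$&$800$&--&--&--&$0.4166$&$81$&$241.1$\\
C&$-880$&$780$&--&--&--&$0.3970$&$76$&$180.7$\\
A&$-880$&$800$&$0.6159$&$0.6763$&$158$&$0.7031$&$185$&$401.5$\\
&$-860$&$800$&$0.8485$&$0.8531$&$293$&$0.9467$&$350$&--\\
&$-857$&$800$&$0.8798$&$0.8767$&$318$&$0.9800$&$382$&--\\
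&$-844$&$800$&$1.0067$&$0.9717$&$445$&$1.1153$&$554$&--
\end{tabular}
\caption{Bounds on the least bounce action from Eqs.~(\ref{lower}) and
(\ref{upper}). The last column shows the smallest straight-path action found in
Ref.~\cite{BHW} for its points A, B and C. The points B and C lie outside the
range of Eq.~(\ref{lower}).}
\label{tab}
\end{table}

\subsection{Comparison with the straight-path approximation}

At all three benchmark points in Tab.~\ref{tab}, the previous value of the
action is more than twice our upper bound. Point A lies in the narrow band
that separates short-lived from long-lived vacua in Ref.~\cite{BHW}, and its
fate was left open there. It is in fact short-lived by a wide margin. So are
the points up to $23\gev$ above it in $A^\kappa$, which reach well into the
region classified as long-lived. On the line $v_R=800\gev$, the change from a
short-lived to a long-lived vacuum takes place within
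\begin{equation}
-857\gev<A^\kappa<-844\gev\,.
\end{equation}
This interval already includes the uncertainty of the prefactor.

The origin of the difference can be read off from $Q$. Near the EW minimum, a
small displacement of the heavy field $H$ cancels almost half of the term
$\tfrac14y^2v^2$. Our line has $H/|x_1|=0.06$. The line to the minimum AII has
$H/|x_1|\approx0.11$, for which the cost $\tfrac12M_H^2H^2$ outweighs this
gain. The direction of a distant minimum is thus a poor guide to the lowest
barrier.

To estimate the effect on the spectrum, one can eliminate $H$ from the
quadratic part of $V$. This gives the approximate singlet mass matrix
$m_i^2\delta_{ij}+\tfrac12\lambda_i\lambda_jv^2\,(1-M^2\Delta^2/2M_H^2)$. The
lightest tree-level sneutrino mass is about $94\gev$ at point A, $120\gev$ at
$A^\kappa=-857\gev$, and $132\gev$ at $A^\kappa=-844\gev$. The lower limit on
this mass therefore rises by more than $20\gev$. These estimates should not be
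compared directly with the loop-corrected masses of Ref.~\cite{BHW}.

\section{Conclusions and outlook}
\label{sec:con}

We have bounded the least bounce action of the $\mu\nu$SSM from above and from
below. In the alignment limit, under the conditions stated in
Sect.~\ref{sec:low}, the problem reduces to one potential per right-handed
sneutrino. The resulting bounds are sharp for a light sneutrino. In the
scenario of Ref.~\cite{BHW}, all points with $A^\kappa+v_R\le-57\gev$ are
short-lived. For $v_R=800\gev$ the critical value of $A^\kappa$ is fixed to
within $\pm0.8\%$, and the previous value lies outside this interval. The range
in Eq.~(\ref{long}) is shown to be long-lived with respect to every CP-even
neutral path.

All results refer to the tree-level potential at zero temperature. The
exclusions persist in any larger field space. The lower bounds, like the
analysis of Ref.~\cite{BHW}, do not cover CP-odd, charged or colored
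directions, and we have derived them only for exact singlet alignment. An
extension to these cases, and the inclusion of radiative corrections, remain
open.

\appendix

\section{Elimination of the doublet fields}
\label{app:A}

Let $y_-=\max(-y,0)$, and let $\hat y$ be any number with $0\le\hat y\le y_-$
and $c'\hat y^2\le Z$. We show that
\begin{equation}
E\equiv V-\sum_iU_i+\epsilon(r^4+\ell^4)\ \ge\
cP_0\hat y^2-0.0084\,\hat y^4-\frac{(Z-c\hat y^2)^2}{0.567}\,.\label{elim}
\end{equation}

For $P<0$, Eq.~(\ref{signs}) gives $E\ge P_0Z\ge cP_0\hat y^2$, which proves
the claim. Now let $P\ge0$. If $|\phi_d|>|\phi_u|$, exchanging the two fields
leaves $P$ and $R$ unchanged and lowers $H^2$ and $V_L$. Since a common sign
change is a symmetry, we may assume $\phi_u\ge\phi_d\ge0$. A convex combination
of $Q\ge0$ and Eq.~(\ref{pos}) gives
\begin{equation}
Q+\gamma\hat y^2J\ge c\hat y^2P\,.\label{poshat}
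\end{equation}

\paragraph{Left-handed sneutrinos.}
Let $d_*=560^2/(4k)\approx4.57\times10^6$. For $-d\le d_*$ one has
$V_L\ge kd^2$. For $-d>d_*$, minimizing over $\ell^2$ gives
\begin{equation}
V_L+\epsilon\ell^4\ge kd^2-\frac{k^2}{k+\epsilon}(-d-d_*)^2
\ge kd^2-\epsilon\,[\,0.81(R-d_*)\,]^2\,,
\end{equation}
where we used $-d\le R$. Moreover, $r^2-0.81(R-d_*)$ is a quadratic polynomial
in $\sqrt R$ with negative discriminant, and hence positive. In all cases,
therefore,
\begin{equation}
V_L+\epsilon(r^4+\ell^4)\ge kd^2=k(\Delta p+J)^2\,.\label{dterm}
\end{equation}

\paragraph{The case $p\le0$.}
We use $kd^2\ge\gamma\hat y^2(\Delta p+J)-\gamma^2\hat y^4/(4k)$, where
$\gamma^2/(4k)<0.0084$. With Eq.~(\ref{poshat}) this gives
$E\ge cP_0\hat y^2-0.0084\,\hat y^4-p(Z-c'\hat y^2)$. The last term is
non-negative, so Eq.~(\ref{elim}) follows.

\paragraph{The case $p>0$.}
It suffices to show that
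\begin{equation}
Q+V_L+\epsilon(r^4+\ell^4)\ge c\hat y^2P-0.0084\,\hat y^4+0.0365\,p^2\,.\label{goal}
\end{equation}
Indeed, $\lambda^2+4\times0.0365>0.567$, so adding $\tfrac14\lambda^2p^2-pZ$
and minimizing over $p$ yields Eq.~(\ref{elim}).

For $J\ge0$ one has
$k(\Delta p+J)^2\ge k\Delta^2p^2+\gamma\hat y^2J-0.0084\,\hat y^4$, with
$k\Delta^2>0.03857$. Together with Eqs.~(\ref{poshat}) and (\ref{dterm}) this
proves Eq.~(\ref{goal}).

For $J<0$ one has $H<0$ and
$0<H+\tfrac12\Delta h=(s_\beta\phi_u-c_\beta\phi_d)/s_{2\beta}<\tfrac12\Delta h$.
If $y\le0$, the middle term of Eq.~(\ref{Q}) is non-negative, and we use
$R\ge2P$. If $y>0$, we minimize the first two terms over $y$ and use
$h^2\le R$. Either way,
\begin{equation}
Q\ge\tfrac12y_-^2P+\cD H^2\ge c\hat y^2P+\frac{\cD J^2}{6.25R}\,.\label{Qneg}
\end{equation}
Let $u=v/\sqrt R$. From $p\le R/2$ we get $\epsilon r^4\ge0.058(1-u)^4p^2$.
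There are two possibilities:
\begin{itemize}
\item If $-d>d_*$, then $-D>d_*$, and $J<0$ means $P>-D/\Delta$. Hence
$R=\sqrt{D^2+4P^2}>5d_*/3$ and $u<0.1$. The term $\epsilon r^4$ alone then
exceeds $0.0365\,p^2$.
\item If $-d\le d_*$, then $V_L\ge k(\Delta p+J)^2$. Minimizing over $J$ gives
\begin{equation}
V_L+\frac{\cD J^2}{6.25R}+\epsilon r^4\ge
\Big[\frac{0.03857}{1+0.0177/u^2}+0.058(1-u)^4\Big]p^2\,.
\end{equation}
The first term in the bracket increases with $u$, and the second decreases for
$u<1$. On the intervals with end points $0$, $0.1$, $0.18$, $0.32$, $0.48$,
$0.65$, $\infty$, the bracket is therefore at least $0.0380$, $0.0401$,
$0.0373$, $0.0371$, $0.0366$ and $0.0370$, respectively.
\end{itemize}
With Eq.~(\ref{Qneg}) this proves Eq.~(\ref{goal}), and hence
Eq.~(\ref{elim}).

\section{Separation of the sneutrino fields}
\label{app:B}

We apply Eq.~(\ref{elim}) with
\begin{equation}
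\hat y=\max(Y-\lambda_3x_3^+,0)\,,\qquad
Y=\max\Big(\sqrt{\lambda_1^2f_1^2+\lambda_2^2f_2^2}-\lambda_1x_1^+-\lambda_2x_2^+,\ 0\Big)\,.
\end{equation}
This choice is admissible, because $\hat y\le y_-$ and
$c'\lambda_i\le\kappa_i/2$ for $i=1,2$.

\paragraph{The third sneutrino.}
From $Y\le\hat y+\lambda_3x_3^+$ one has
$Y^2\le\tfrac{343}{342}\hat y^2+343\lambda_3^2(x_3^+)^2$. Thus
$c\hat y^2\ge0.342Y^2-0.003(x_3^+)^2$, and
\begin{equation}
0\le Z-c\hat y^2\le\Theta+\theta x_3^2\,,\qquad
\Theta=\tfrac12\lambda_1\kappa_1x_1^2+\tfrac12\lambda_2\kappa_2x_2^2-0.342Y^2\,,
\end{equation}
where $\theta=0.001075$ for $x_3<0$ and $\theta=0.0041$ for $x_3\ge0$. By the
Cauchy--Schwarz inequality,
$(\Theta+\theta x_3^2)^2/0.567\le\Theta^2/0.566+10^3\theta^2x_3^4$. The terms
that contain $x_3$ are then $U_3(x_3)-0.003P_0(x_3^+)^2-10^3\theta^2x_3^4$,
which is at least $W_3(f_3)$ for either sign of $x_3$.

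It remains to bound
\begin{equation}
\Omega=U_1(x_1)+U_2(x_2)+KY^2-0.0084Y^4-\frac{\Theta^2}{0.566}
+\epsilon\big[(x_1^+)^4+(x_2^+)^4\big]\,.
\end{equation}
Let $\chi_i=\tfrac14\kappa_i^2-b_i=(0.003825,\,0.0094)$ and
$\bar\chi_i=(0.0114,\,0.0165)$, and define
\begin{equation}
G_i(f)=\begin{cases}\chi_if^4&\text{for }f\le F_i\,,\\
\bar\chi_if^4-(\bar\chi_i-\chi_i)F_if^3&\text{for }f\ge F_i\,.\end{cases}
\end{equation}
Note that $G_i(f)\ge\chi_if^4$ for all $f\ge0$. We first show that
\begin{equation}
\Omega\ge\sum_{i=1,2}\big[U_i(-f_i)+\rho_if_i^2-G_i(f_i)\big]\,.\label{sep}
\end{equation}

\paragraph{Equal signs.}
If $x_1,x_2\ge0$, then $Y=0$ and
$\Theta^2\le\tfrac14(\lambda_1^2+\lambda_2^2)(\kappa_1^2x_1^4+\kappa_2^2x_2^4)$.
Since $\lambda_1^2+\lambda_2^2<0.566$, we get $\Omega\ge0$, as required.

If $x_1,x_2<0$, then $KY^2\ge\rho_1f_1^2+\rho_2f_2^2$ and
$0\le\Theta\le0.011f_1^2+0.0313f_2^2$. Using $(a+b)^2\le2a^2+2b^2$ one finds
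$0.0084Y^4+\Theta^2/0.566\le0.0019f_1^4+0.0038f_2^4$, which is at most
$G_1+G_2$.

\paragraph{Opposite signs.}
Let $x_i=-f<0$ and $x_j=tf\ge0$. Minimizing over $x_j$ gives
$KY^2+\tfrac12m_j^2x_j^2\ge\rho_if^2$, which is the origin of Eq.~(\ref{rho}).
Therefore
\begin{equation}
\Omega\ge U_i(-f)+\rho_if^2-f^4\Big[\psi_i(t)-\frac{a_jt^3}f\Big]\,,\quad
\psi_i=\frac{\Theta^2/0.566+0.0084Y^4}{f^4}-\big(\tfrac14\kappa_j^2+\epsilon\big)t^4\,.
\end{equation}
For $t\le\lambda_i/\lambda_j$ one has $Y=(\lambda_i-\lambda_jt)f$, and
expanding gives
\begin{align}
\psi_1&\le0.00093+0.00326\,t+0.03436\,t^2+0.01385\,t^3-0.0567\,t^4\,,\nonumber\\
\psi_2&\le0.00187+0.01385\,t+0.03436\,t^2+0.00326\,t^3-0.0555\,t^4\,.\label{psi}
\end{align}
For larger $t$ one has $Y=0$. Then $\psi_i$ is a concave quadratic polynomial
in $t^2$ with its maximum at $t^2<0.43$, so it decreases for
$t\ge\lambda_i/\lambda_j$.

By Eq.~(\ref{num}), $a_2/F_1\ge0.054$ and $a_1/F_2\ge49.4/1200$. By Descartes'
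rule of signs, each polynomial in Eq.~(\ref{psi}) has exactly one positive
stationary point, with or without this cubic term subtracted. The maxima are:
\begin{center}
\begin{tabular}{c|cc}
&with $a_jt^3/F_i$ subtracted&without subtraction\\
\hline
$i=1$&$0.00375$ at $t\approx0.376$&$0.01128$ at $t\approx0.668$\\
$i=2$&$0.00934$ at $t\approx0.458$&$0.01639$ at $t\approx0.658$
\end{tabular}
\end{center}
Hence $\psi_i-a_jt^3/F_i\le\chi_i$ and $\psi_i\le\bar\chi_i$. For $f\le F_i$ we
use the first inequality. For $f\ge F_i$ we add the two with weights $F_i/f$
and $1-F_i/f$. In both cases $f^4[\psi_i-a_jt^3/f]\le G_i(f)$, which proves
Eq.~(\ref{sep}).

\paragraph{Large fields.}
For $f\le F_i$ the bracket in Eq.~(\ref{sep}) equals $W_i(f)$. For $f\ge F_i$
its derivative, divided by $f$, is
\begin{equation}
2w_i-3a_if+3(\bar\chi_i-\chi_i)F_if+(\kappa_i^2-4\bar\chi_i)f^2\,.
\end{equation}
This expression increases for $f\ge F_i$, because
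$2(\kappa_i^2-4\bar\chi_i)F_i>240>3a_i$. Its value at $f=F_i$ is concave in
$X$. At $X=0$ and $X=80$ this value exceeds $6700$ and $2400$ for $i=1$, and
$9400$ and $500$ for $i=2$. It is thus positive in the whole range, and the
bracket is at least $W_i(F_i)$ for $f\ge F_i$. This completes the proof of
Eq.~(\ref{master}).

\end{document}
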